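# Hexagonal order and absence of an equilibrium glass in the two-dimensional Dotsenko–Blatter liquid

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study analytically a two-dimensional model glass former whose particles have a hard core of radius $h$ and attract each other in a shell of radius $R$ and half-width $r_0\ll R$. For $h>R/(2\sqrt3)$ and densities below that of the crystal, we prove that amorphous configurations are exponentially improbable at every temperature. The system passes directly from an unbonded fluid to a hexagonal solid at $T_{\rm f}\simeq 3/[2\ln(R/r_0)]$, which is $3/2$ times the predicted glass temperature. The condition on $h$ in our theorem is optimal. For $R/4<h<R\sin15^\circ$ the hexagonal solid is not the equilibrium state.

## I. Introduction

Whether a simple liquid can have an amorphous solid as its equilibrium state is a central question in the theory of glasses. Replica calculations [1] predict such states, but they leave out the crystal by assumption. Simulations include the crystal, but they reach only finite sizes and times. To settle the question for a given model, one has to bound the weight of all disordered configurations.

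Dotsenko and Blatter [2] proposed a monoatomic model with a narrow attractive shell. Setting the crystal aside, they found a glass of low coordination number below $T_{\rm c}\simeq1/\ln(R/r_0)$. Gils, Katzgraber and Troyer [3] simulated the model in two dimensions. They observed collapse for $h<R/4$ and hexagonal polycrystals for $R/4<h<R/2$, with data shown for $h=0.3R$.

Existing crystallization theorems do not explain this observation. Those for sticky disks and related potentials [4–6] concern zero temperature. They also use a repulsion that keeps particles almost a bond length apart, so that bonds never cross and no particle has more than six. In discrete geometry, the bound of $3N$ unit distances among $N$ points is known for bonds without crossings [7] and with at most one crossing each [8]. At $h=0.3R$, however, a particle can have ten bonds, and five particles can form a pentagram in which every bond is crossed twice.

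At positive temperature, Stell and Sear [9] argued that sticky spheres collapse into a close-packed crystal, and cell theory gives a logarithmic temperature scale for this. We use the same balance of energy and entropy. That argument compares the fluid with chosen crystals and does not bound other structures. Recent proofs of continuum phase transitions [10] treat specially constructed interactions.

In this work we prove that the model of Ref. [2] has no amorphous equilibrium state for $h>R/(2\sqrt3)\approx0.289R$, and we compute its freezing temperature. The main new ingredient is a geometric inequality for bond networks with crossings. It says that the hexagonal lattice loses the fewest degrees of freedom per bond.

## II. Model

We measure lengths in units of $R$ and put $\varepsilon=r_0/R$, $d=2h/R$ and $\beta=1/T$. The pair potential is

$$
U(r)=\begin{cases}+\infty,& r<d,\\ (r-1)^2/\varepsilon^2-1,& |r-1|<\varepsilon,\\ 0,&\text{otherwise,}\end{cases}\tag{1}
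$$

where $d\le1-\varepsilon$. There are $N$ particles in a square of area $N/\rho$. We assume $\rho<2/\sqrt3$, the density of the unit triangular lattice. This includes the value $\rho\approx1$ of Ref. [2].

The boundary may be free, periodic, or formed by any frozen hard-core configuration outside the square. The last case is the cavity test for amorphous order [11]. In each case the boundary energy of a hard-core configuration is at least $-C\sqrt N$, and it vanishes if all particles are at distance at least 2 from the walls. The partition function is $Z=\frac1{N!}\int e^{-\beta H}\,d^{2N}x$, where $H$ is the total energy.

A *bond* is a pair of particles in the square with $|r-1|<\varepsilon$, and $B$ is the number of bonds. Ignoring everything beyond the walls, we call a particle

- *free* if it has no bond;
- *hexagonal* if exactly six other particles lie within distance $1.1$, all six are bonded to it, and they are bonded to each other in a ring;
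- *irregular* otherwise.

The corresponding numbers are $N_{\rm free}$, $N_{\rm hex}$ and $N_{\rm irr}$. An amorphous network, such as the predicted glass, has a fraction of irregular particles of order one.

The thermal width of a bond is of order $w=\varepsilon/\sqrt{1+\beta}$. We define

$$
\lambda=\ln(1/w),\qquad \Delta=3\beta-2\lambda,\qquad \Delta_+=\max(\Delta,0).\tag{2}
$$

The function $\Delta$ increases with $\beta$ and vanishes at a single temperature $T_{\rm f}$, where

$$
\frac1{T_{\rm f}}=\frac23\ln\frac R{r_0}+\frac13\ln\ln\frac R{r_0}+O(1).\tag{3}
$$

## III. Analytical Method and Results

Each bond gains a Boltzmann factor $e^\beta$, and each independent constraint costs a phase-space factor $w$. The crystal has three bonds and two constraints per particle, so its weight is about $e^{\Delta N}$. We bound the number of constraints in an arbitrary network by sweeping a line across it in a random direction. This gives the following result.

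**Theorem.** *Fix $0<\rho<2/\sqrt3$ and $d_*>1/\sqrt3$. There are positive constants $\varepsilon_0,c,C,N_0$ such that, for $\varepsilon\le\varepsilon_0$, $d_*\le d\le1-\varepsilon$, every $T>0$, every boundary condition and all $N\ge\max(N_0,\beta^2)$,*

$$
\left|N^{-1}\ln Z-\Delta_+\right|\le C,\tag{4}
$$

$$
\left\langle \exp\left(c\lambda N_{\rm irr}+c|\Delta|N_*\right)\right\rangle\le e^{CN}.\tag{5}
$$

*Here $N_*=N-N_{\rm hex}$ for $T\le T_{\rm f}$, and $N_*=N-N_{\rm free}$ for $T>T_{\rm f}$.*

Below, $C$ may change from line to line. It never depends on $\varepsilon$, $T$, $N$ or the boundary condition.

By the inequalities of Jensen and Markov, Eq. (5) gives at every temperature

$$
\frac{\langle N_{\rm irr}\rangle}N\le\frac{C}{\ln(R/r_0)},\qquad 
{\rm Prob}(N_{\rm irr}\ge aN)\le e^{-(ca\lambda-C)N}.\tag{6}
$$

It also gives $\langle N_*\rangle/N\le C/|\Delta|$. The system thus changes from almost entirely free to almost entirely hexagonal within a window of width $O(1)$ in $\beta$. Below $T_{\rm f}$, all but a mean fraction $C\ell^2/\Delta$ of the particles have only hexagonal particles within a distance $\ell\ge1$. At the predicted glass temperature $\Delta\simeq\ln(R/r_0)$, so $T_{\rm c}$ lies deep in the hexagonal regime.

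Now put $T=t/\ln(R/r_0)$, and let $N\to\infty$ and then $r_0/R\to0$. By Eq. (4), the free energy per particle tends to

$$
f(t)=\min(0,\,2t-3).\tag{7}
$$

It has a first-order singularity at $t=3/2$ and none at the predicted glass point $t=1$.

Sections A–C prove the theorem. Section D treats smaller cores.

### A. Local geometry of the bonds

A bond $XY$ has two *sides*, one for each half-plane that it bounds. Fix a side. Rotate the ray $XY$ about $X$, starting into that half-plane, until it meets a bond $XX'$. The angle swept, $\theta\in(0,360^\circ]$, is the *corner* of the side at $X$. Define $Y'$ and the corner $\theta'$ at $Y$ in the same way. Every corner belongs to exactly two sides. Crossings of bonds play no role in these definitions.

A side is *triangular* if $X'=Y'$ and $\theta,\theta'<180^\circ$. It is *narrow* if $\theta,\theta'<45^\circ$. A narrow side has two *flanks*: the side of $YY'$ facing away from $X$, and the side of $XX'$ facing away from $Y$.

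A *pentagram* is a closed chain of five narrow sides in which consecutive sides share a corner. Its five corners sum to $180^\circ$, because the total turning angle is a multiple of $360^\circ$. We call these five sides *inner*, and the other sides of the same bonds *outer*. The flanks of the inner sides are the outer sides, and each outer side is a flank of two inner ones.

**Lemma 1.** *For $d\ge d_*$ and sufficiently small $\varepsilon$, the following hold.*

*(a) Every corner exceeds $33.5^\circ$. A side that is neither triangular nor narrow has $\min(\theta,90^\circ)+\min(\theta',90^\circ)>123^\circ$.*

*(b) Both corners of a flank exceed $60^\circ$, and their sum exceeds $153^\circ$.*

*(c) A side that is a flank of more than one narrow side is an outer side of a pentagram, and is a flank of exactly two.*

*(d) Let an outer side have corners $\theta\le\theta'$ with $\theta+\theta'\le170^\circ$. Let $\psi$ be the second corner of the other side containing the corner $\theta'$. Then $\psi>94^\circ$ and $\theta'+\psi>196^\circ$.*

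*Proof.* Suppose first that every bond has length exactly 1 and all distances exceed $1/\sqrt3$. We do not assume that every pair at distance 1 is a bond. Every corner then exceeds $\arccos(5/6)>33.5^\circ$. We use four elementary facts.

**(F1)** *If $XY$ is a bond and a third particle $O$ has $|XO|\le2/\sqrt3$, then $\angle OXY>30^\circ$.*

Otherwise, with $s=|XO|\in[1/\sqrt3,2/\sqrt3]$, we would have $|OY|^2\le1+s^2-\sqrt3\,s\le1/3$.

**(F2)** *A nontriangular side with $\theta,\theta'\ge60^\circ$ has $\theta+\theta'>153^\circ$.*

The points $X'$ and $Y'$ are reached from the apex of the equilateral triangle on $XY$ along unit arcs of angles $\theta-60^\circ$ and $\theta'-60^\circ$. Hence

$$
|X'Y'|\le\frac{\pi}{180^\circ}\,(\theta+\theta'-120^\circ).\tag{8}
$$

For $\theta+\theta'\le153^\circ$ this is less than $1/\sqrt3$. Then $X'=Y'$ and the side is triangular.

**(F3)** *A nontriangular side with $\theta\le60^\circ$ has either $\theta'>90^\circ$, or else $\theta'<60^\circ-\theta/2$ and $\theta,\theta'<43.3^\circ$.*

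Here $X'\ne Y'$, $|YX'|=2\sin(\theta/2)\le1$ and $\angle XYX'=90^\circ-\theta/2$. By (F1), $\theta'$ differs from this angle by more than $30^\circ$. So either $\theta'>90^\circ$ or $\theta'<60^\circ-\theta/2<43.3^\circ$. In the second case, exchanging $X$ and $Y$ gives $\theta<43.3^\circ$.

**(F4)** *If a particle $O$ lies in the half-plane of a side of $XY$, with $|XO|<1$ and $|YO|\le3/4$, then $\theta>\angle YXO+30^\circ>60^\circ$.*

Indeed, $30^\circ<\angle YXO\le\arcsin(3/4)<49^\circ$, and $O\neq X'$. By (F1), $\theta$ differs from $\angle YXO$ by more than $30^\circ$. It cannot be smaller than $19^\circ$.

*Part (a)* follows from (F2) and (F3).

*Part (b).* For a narrow side of $XY$, (F3) shows that $X'$ lies in the half-plane of the flank on $YY'$, with

$$
\angle X'YY'=90^\circ-\theta/2-\theta'\in(30^\circ,40^\circ).\tag{9}
$$

We have $s=|X'Y|=2\sin(\theta/2)<0.74$, and hence $|X'Y'|^2<1+s^2-2s\cos40^\circ<0.45$. Thus $X'$ lies within $3/4$ of both ends of the flank, in its half-plane. We say that such a particle *covers* the side. Applying (F4) at both ends, and then (F2), proves (b).

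*Part (c).* At most one particle covers a given side. To see this, place the bond on $[0,1]$. A covering particle has abscissa within $0.115$ of $1/2$ and height between $0.28$ and $0.56$. This rectangle has diameter less than $0.4$.

A side of a bond $P_1P_2$ can be a flank of at most one narrow side ending at $P_1$, since that narrow side must contain the corner at $P_1$ on the opposite side of $P_1P_2$. The same holds at $P_2$.

Suppose both narrow sides exist, on bonds $P_0P_1$ and $P_2P_3$. They supply the same covering particle $P_4$, which is therefore bonded to $P_0$ and $P_3$. The closed path $P_4P_0P_1P_2P_3P_4$ turns the same way at $P_0,\dots,P_3$, with corners $t_0,\dots,t_3$ between $33.5^\circ$ and $43.3^\circ$. Its remaining angle is

$$t_4=180^\circ-t_0-t_1-t_2-t_3<46^\circ.$$

This angle is too small to contain another bond, so it is a corner. By (F3), all five sides along the path are narrow.

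*Part (d).* Keep this notation, with $X=P_1$, $Y=P_2$ and $O=P_4$. By Eq. (9), the angles $b=\angle OXY$ and $b'=\angle OYX$ satisfy

$$
b+b'=(90^\circ-t_0/2-t_1)+(90^\circ-t_3/2-t_2)=t_4+(t_0+t_3)/2 .
$$

Since $\theta>b+30^\circ$ by (F4), and $t_4+t_0/2>50^\circ$,

$$
\angle OYY'=\theta'-b'<140^\circ-b-b'<90^\circ-t_3/2=\angle OYP_3 .
$$

The law of cosines gives $|OY'|<|OP_3|=1$. We can therefore apply (F4) to the side of $Y'Y$ containing the corner $\theta'$, and obtain $\psi>60^\circ$.

Put $X=(0,0)$ and $Y=(1,0)$, so that $X'=(\cos\theta,\sin\theta)$ and $Y'=(1-\cos\theta',\sin\theta')$. The point $Y'$ is to the right of $X'$ and not below it. The inclination $\eta\ge0$ of $X'Y'$ satisfies $\sin\eta\le\sqrt3\,(1-\sin60^\circ)$, so $\eta<14^\circ$. Let

$$\omega=\angle YY'X'=180^\circ-\theta'-\eta .$$

Equation (8) gives $|X'Y'|<0.873$. As $|X'Y|>1$, the law of cosines gives $\cos\omega<|X'Y'|/2$, and hence $\omega>64^\circ$.

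The particle $X'$ is not bonded to $Y'$, so (F1) gives $|\psi-\omega|>30^\circ$. If $\psi<\omega-30^\circ$, then $\theta'+\psi<150^\circ$, contrary to (F2). Thus $\psi>\omega+30^\circ>94^\circ$, and $\theta'+\psi>210^\circ-\eta>196^\circ$.

*Positive $\varepsilon$.* Suppose that one of (a)–(d) fails along a sequence $\varepsilon\to0$. Each statement concerns only particles within distance 10 of one bond, and their number is bounded. Translate that bond to the origin and pass to a subsequence on which the bond graph is constant and the positions converge.

The limit has unit bonds and distances at least $d_*>1/\sqrt3$. Bond directions at a particle stay separated, so their cyclic order stabilizes and the corners converge. The hypotheses pass to the limit, with (F3) showing that narrow sides remain narrow. All conclusions proved above are combinatorial statements or strict inequalities. They therefore hold far along the subsequence, a contradiction. ∎

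### B. Counting constraints

Fix a small absolute constant $\delta>0$. A *parent assignment* gives each particle at most two of its bonded neighbors as parents, subject to two conditions. The parent relation has no directed cycle. If a particle has two parents, the angle $\varphi$ between the two bonds satisfies $|\sin\varphi|\ge\delta$.

Let $S$ be the largest number of parent bonds in any such assignment.

**Lemma 2.** *For $d\ge d_*$ and sufficiently small $\varepsilon$, every finite hard-core configuration satisfies*

$$
S\ge\tfrac23B+c_0N_{\rm irr},\qquad c_0=10^{-3}.\tag{10}
$$

*Proof.* Choose a uniformly random direction as "up". Let $k_X$ be the number of bonded neighbors below $X$. Then $\min(k_X,2)$ counts the bonds that come first or second, counterclockwise, in the lower half-circle at $X$.

A given bond does so exactly when the half-circle starts within an angle $\min(\sigma,180^\circ)$ before it, where $\sigma$ is the sum of the two preceding corners. Relabeling the terms gives

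$$
\mathbb E\min(k_X,2)=\frac1{360^\circ}\sum_{\text{bonds at }X}\min(\theta+\tilde\theta,180^\circ),\tag{11}
$$

where $\theta$ and $\tilde\theta$ are the corners at $X$ on the two sides of the bond.

Define $[\theta]=\min(\theta,120^\circ)$ if $\tilde\theta<45^\circ$, and $[\theta]=\min(\theta,90^\circ)$ otherwise. Then $[\theta]+[\tilde\theta]\le\min(\theta+\tilde\theta,180^\circ)$. Give a side with corners $\theta,\theta'$ the *charge*

$$q=[\theta]+[\theta']-120^\circ.$$

There are $2B$ sides, so Eq. (11) yields

$$
\mathbb E\sum_X\min(k_X,2)\ge\frac23B+\frac1{360^\circ}\sum_{\rm sides}q.\tag{12}
$$

The angles of a triangle of bonds are close to $60^\circ$, so by Lemma 1(a) they contain no further bond. Triangular sides therefore come in triples, each with total charge exactly zero.

We redistribute the charge of the other sides by three rules.

1. A narrow side not in a pentagram takes $27^\circ$ from each of its flanks.
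2. The five inner sides of a pentagram together take $49^\circ$ from each outer side, and then share their total charge equally.
3. An outer side with corners $\theta\le\theta'$ and $\theta+\theta'<170^\circ$ takes $170^\circ-\theta-\theta'$ from the other side containing the corner $\theta'$. We call that side its *donor*. Ties are broken arbitrarily.

We claim that every nontriangular side ends with at least $1^\circ$.

A narrow side not in a pentagram starts above $-53^\circ$ and receives $54^\circ$. The inner sides of a pentagram start with $2\cdot180^\circ-600^\circ=-240^\circ$ in total and receive $245^\circ$. By Lemma 1(b) and (d), narrow and triangular sides never pay.

By Lemma 1(c), Rules 1 and 2 cost an outer side $49^\circ$ and any other side at most $27^\circ$. Note that both corners of an outer side are truncated at $120^\circ$.

A side can be a donor at most once through each of its corners. By Lemma 1(b), each donation is less than $17^\circ$ and less than $110^\circ-\theta'$, and the shared corner has $76.5^\circ<\theta'<110^\circ$. If a side donates twice, Lemma 1(d) shows that both its corners exceed $94^\circ$. Its two donations then total less than $220^\circ-196^\circ=24^\circ$. The remaining cases are therefore as follows.

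| Side | Charge available, at least | Payment, at most |
|---|---|---|
| Neither flank nor donor | $3^\circ$ | $0$ |
| Flank, not outer, not a donor | $30^\circ$ | $27^\circ$ |
| Not outer, donor once | $46.5^\circ$ | $27^\circ+17^\circ$ |
| Not outer, donor twice | $60^\circ$ | $27^\circ+24^\circ$ |
| Outer, not a donor (after Rule 3) | $50^\circ$ | $49^\circ$ |
| Outer and a donor | $76^\circ$ | $49^\circ+24^\circ$ |

This proves the claim.

Suppose all sides at a bonded particle are triangular. Its bonded neighbors then form an almost regular hexagon. By the computation in (F1), any further particle within distance $1.1$ would lie within $1/\sqrt3+O(\varepsilon)<d_*$ of one of them. The particle is therefore hexagonal.

Consequently there are at least $N_{\rm irr}/2$ nontriangular sides, and the right side of Eq. (12) is at least $2B/3+N_{\rm irr}/720$.

Now choose the parents of each particle among its lower neighbors, which excludes cycles. We can choose $\min(k_X,2)$ parents unless $k_X=2$ and the two bonds are within $\arcsin\delta$ of being opposite. This never happens at a hexagonal particle. An irregular particle has at most ten bonds, so there it has probability $O(\delta)$. For small $\delta$ the mean number of parent bonds is thus at least $2B/3+N_{\rm irr}/1000$. Some direction attains at least this value. ∎

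Since $S\le2(N-N_{\rm free})$, Lemma 2 implies

$$
B\le3N-\tfrac32c_0\,(N-N_{\rm hex}).\tag{13}
$$

In particular, $N$ points in the plane with mutual distances greater than $1/\sqrt3$ determine at most $3N$ unit distances. Comparison with a piece of the triangular lattice also shows that a ground state has only $O(\sqrt N)$ nonhexagonal particles.

### C. The partition function

Let $g(r)=\exp[-\beta(r-1)^2/\varepsilon^2]$ for $|r-1|<\varepsilon$, and $g(r)=0$ otherwise. Apart from the boundary term, a hard-core configuration has Boltzmann weight $e^{\beta B}\prod_{\rm bonds}g$.

**Lemma 3.** *For $d\ge1/2$, $\varepsilon\le0.1$ and $N\ge N_0$,*

$$
\frac1{N!}\int_{\text{hard core}}e^{\lambda S}\prod_{\rm bonds}g\;d^{2N}x\le e^{CN}.\tag{14}
$$

*Proof.* Divide the square into cells with side between $1/4$ and $1/3$. Each cell holds at most one particle. Labeling the particles by their cells cancels the factor $1/N!$, and there are at most $2^{16N/\rho}$ sets of occupied cells.

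A parent lies in one of boundedly many cells near its child. Hence there are at most $e^{CN}$ ways to specify the occupied cells together with an acyclic parent relation.

Fix one specification, with $s$ parent bonds. Keep the factors $g$ on these bonds and the angle conditions, and bound all other factors by 1. Integrate the particles one at a time, children before parents. Since $\int g\,dr\le Cw$, the contributions are bounded as follows.

- A particle without a parent contributes at most the area of its cell.
- A particle with one parent contributes at most $Cw$.
- For a particle with two parents, use its distances to them as coordinates. This map is at most two-to-one and has Jacobian $|\sin\varphi|\ge\delta$. The contribution is at most $Cw^2$.

These bounds are uniform in the positions of the parents, so the integral is at most $e^{CN}w^s=e^{CN-\lambda s}$. Every configuration has a specification with $s=S$. Summing over specifications proves the lemma. ∎

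*Proof of the theorem.* By Lemma 2,

$$\beta B-\lambda S\le\Delta B/3-c_0\lambda N_{\rm irr}.$$

For $\Delta\ge0$ we insert Eq. (13). For $\Delta<0$ we use $B\ge(N-N_{\rm free})/2$. In both cases, with $c=c_0/2$,

$$
\beta B+c\lambda N_{\rm irr}+c|\Delta|N_*\le\Delta_+N+\lambda S.
$$

The boundary contributes a factor of at most $e^{C\beta\sqrt N}\le e^{CN}$. Lemma 3 now gives

$$
Z\left\langle e^{c\lambda N_{\rm irr}+c|\Delta|N_*}\right\rangle\le e^{(\Delta_++C)N}.\tag{15}
$$

It remains to bound $Z$ from below. Since $\rho<2/\sqrt3$, there is a spacing $a_0\in(1,2)$ such that, for large $N$, the square contains $N$ sites of a triangular lattice with that spacing, all at distance at least 3 from the walls. Place one particle within $(a_0-1)/2$ of each site. The energy is nonpositive, so $Z\ge e^{-CN}$.

Alternatively, take $N$ such sites of the unit triangular lattice, with at least $3N-C\sqrt N$ neighboring pairs. Place one particle within $w/2$ of each site. Every neighboring pair is then a bond with $g\ge e^{-1}$, and the hard cores are respected. Hence

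$$
Z\ge(\pi w^2/4)^N\,e^{\beta(3N-C\sqrt N)-3N}\ge e^{(\Delta-C)N}.\tag{16}
$$

Together these bounds give $Z\ge e^{(\Delta_+-C)N}$. With Eq. (15), this proves Eqs. (4) and (5). ∎

### D. Smaller hard cores

We finally show that the theorem does not extend to the whole range $h>R/4$ reported in Ref. [3].

**Proposition.** *Fix $\rho<2/\sqrt3$ and take free boundaries.*

*(i) For fixed $d\in[1/2,1/\sqrt3\,]$, there are no positive constants $\varepsilon_0,c,C,N_0$ for which Eq. (5) holds.*

*(ii) For fixed $d\in[1/2,2\sin15^\circ)$, sufficiently small $\varepsilon$ and any $T\le T_{\rm f}$, the probability that $N_{\rm irr}\le N/24$ is exponentially small in $N$.*

*Proof.* For $d\ge1/2$ and small $\varepsilon$, a particle has at most twelve bonds. Thus $B\le3N_{\rm hex}+6N_{\rm irr}$. For a generic direction, every hexagonal particle has two adjacent lower neighbors, so $S\ge2N_{\rm hex}$. By Lemma 3,

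$$
Z\;{\rm Prob}(N_{\rm irr}\le aN)\le e^{(\Delta_++6a\beta+C)N}.\tag{17}
$$

(i) Take $T=T_{\rm f}$, so that $\Delta=0$ and $\beta=2\lambda/3$. If Eq. (5) held, the event in Eq. (17) would have probability at least $1/2$ for some $a=O(1/\lambda)$. This would give $Z\le e^{CN}$.

Now take a triangular lattice of spacing $1+w/2$, together with the centers of its upward triangles. Place particles within $w/8$ of the sites of a compact $N$-site piece of this honeycomb. All distances are at least $(1+w/2)/\sqrt3-w/4>1/\sqrt3$, and both sublattices keep their bonds.

As in Eq. (16), these configurations have total weight at least $e^{-CN}$. All their interior particles are irregular, having unbonded neighbors at distance about $0.58$. The left side of Eq. (5) is therefore at least $e^{(c\lambda/2-C)N}$. This is a contradiction as $\varepsilon\to0$.

(ii) We use two shifted triangular lattices, a construction due to Rote (see Ref. [8]). Shift the unit lattice by a unit vector at $30^\circ$ to a lattice direction. The union of the two lattices has minimum distance $2\sin15^\circ$, and each point has seven neighbors at distance 1.

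As in Eq. (16), $Z\ge e^{(\Delta+\beta/2-C)N}$ for large $N$. Equation (17) with $a=1/24$ then bounds the probability by $e^{(C-\beta/4)N}$. Finally, $\beta\ge1/T_{\rm f}$ is large when $\varepsilon$ is small. ∎

## IV. Conclusions

We have proved that the two-dimensional Dotsenko–Blatter liquid, with a sufficiently narrow well and $h>R/(2\sqrt3)$, has no amorphous equilibrium state at densities below that of the crystal. This holds at every temperature and for arbitrarily large systems. Hexagonal order sets in at the temperature given by Eq. (3), well above the predicted glass transition. At $T_{\rm c}$, frozen amorphous surroundings fail to stabilize a glass in a cavity whose side is only of order $R\ln(R/r_0)$.

The hard core matters more than the simulations suggested. At $h=R/(2\sqrt3)$ a second lattice fits into the holes of the first, and the theorem ceases to hold. For $R/4<h<R\sin15^\circ\approx0.259R$, a structure with seven neighbors per particle has lower free energy than the hexagonal solid. We have not identified the equilibrium structure for $h\le R/(2\sqrt3)$.

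Our results concern local order in equilibrium, and they do not bound the lifetime of a quenched state. They cover the core radius $h=0.3R$ of Ref. [3], but $\varepsilon_0$ comes from a compactness argument, and we do not claim that it reaches the simulated value $r_0/R=0.1$. The singularity in Eq. (7) is established in the limit $r_0/R\to0$, the regime for which the model was proposed.
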